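\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Self-Propelled Grain Boundaries and Linear-Time Ordering in
Rayleigh-B\'enard Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The motion of grain boundaries, and the wavenumbers they select, are
derived from the Boussinesq equations with no-slip plates at small
reduced Rayleigh number $\epsilon$. Simulations from random initial
conditions have given domain growth close to $t^{1/2}$ and a wavenumber
close to $q_d$, the value at which dislocations are at rest. We show
that a different mechanism takes over at large scales. At every finite
Prandtl number, and for all but finitely many misorientations and
directions, a flat grain boundary propels itself with a speed
proportional to $\epsilon^{3/2}$. The sign of the speed depends on the
direction of the boundary. An embedded grain of size
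$L\gg\epsilon^{-3/2}$ therefore disappears in a time proportional to
$L$ rather than $L^2$. The wavenumber selected by the boundary varies
with its direction at order $\epsilon$, and can equal $q_d$ only in
isolated directions. If coarsening is self-similar and the boundaries
do not lock into special directions, the orientational length grows as
$t$ and the defect density decays as $t^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

A wide fluid layer heated past the onset of convection breaks up into
patches of differently oriented rolls~\cite{ch}. How fast the patches
grow, and which roll spacing they reach, are basic questions about
ordering without a free energy. Paul, Chiam, Cross and
Fischer~\cite{paul} addressed both by simulating the Boussinesq
equations at $\epsilon=0.27$. They measured a translational correlation
length $\xi_T\sim t^{0.12}$, an orientational length
$\xi_o\sim t^{0.54}$, and a defect density $\rho_d\sim t^{-0.45}$, with
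grain boundaries prominent at late times. The mean wavenumber approached
the value $q_d$ at which a dislocation does not climb. The mechanism
behind the exponents was left open. Here we derive the law obeyed by the
grain boundaries near onset, and use it to go beyond the range of scales
that a simulation can reach.

Most other work on stripe coarsening concerns Swift-Hohenberg models.
Reported growth exponents lie between $1/5$ and $1/3$ in the relaxational
case~\cite{evg,bv} and reach $1/2$ in non-relaxational
ones~\cite{cm}. Huang and Vi\~nals related the morphology in
non-relaxational models to the decay of perpendicular grain
boundaries~\cite{hv}. Faster growth has been seen numerically after deep
quenches of an anisotropic model~\cite{gb}.

The theory of single grain boundaries began with perpendicular
rolls~\cite{mp}. Tesauro and Cross computed the wavenumber selected in
that geometry for non-relaxational models~\cite{tc}, and our treatment of
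the phase extends that type of calculation. General angles have been
studied for relaxational equations~\cite{mnt,ls}. For the fluid
equations, stationary boundaries have been constructed when they are
mirror symmetric~\cite{hi} or separate perpendicular
rolls~\cite{iooss}. These orientations are exceptional, and we find that
a general boundary does not stay at rest.

That non-relaxational terms can propel a defect is an old
idea~\cite{pzm,coullet}. In rotating convection, which lacks mirror
symmetry, they move domain walls already at leading order~\cite{tu}, and
such motion can give linear growth~\cite{gallego}. It is also known from
Toom's cellular automaton that a direction-dependent wall velocity erodes
droplets in linear time~\cite{toom}. Our contribution is to show that
these effects are present in ordinary, isotropic, non-rotating
convection. This requires the amplitude expansion two orders beyond its
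usual form, and a proof that the resulting speed is not zero.

We use a systematic multiple-scale expansion, whose convergence we do not
prove. The statements about its coefficients are proved. Further
assumptions needed for curved boundaries and for random patterns are
stated where they enter.

\section{Discussion}

With the layer depth, the thermal diffusion time and the imposed
temperature difference as units, the velocity $\mathbf u$ (with vertical
component $w$) and the temperature deviation $\Theta$ obey
\begin{equation}
\sigma^{-1}(\partial_t+\mathbf u\cdot\nabla)\mathbf u
 =-\nabla p+R\Theta\hat z+\nabla^2\mathbf u,\qquad
(\partial_t+\mathbf u\cdot\nabla)\Theta=w+\nabla^2\Theta,\qquad
\nabla\cdot\mathbf u=0,
\label{bous}
\end{equation}
with $\mathbf u=0$ and $\Theta=0$ at $z=0,1$. Here $\sigma$ is the Prandtl
number and $R=R_c(1+\epsilon)$. We write $q_c$, $\xi_0$ and $\tau_0$ for
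the usual critical wavenumber, coherence length and relaxation
time~\cite{ch}.

Let two sets of rolls, $A$ and $B$, have wavevectors $\mathbf k_A$ and
$\mathbf k_B$ of length $q_c$ at an angle $0<\theta<\pi$. They are
separated by a flat grain boundary, or wall, whose unit normal
$\hat n=\hat x$ points from $A$ into $B$. Put
\[
a=\mathbf k_A\cdot\hat n/q_c,\qquad b=\mathbf k_B\cdot\hat n/q_c ,
\]
and assume $ab\ne0$.

\medskip\noindent\textit{Main result.} To leading order in $\epsilon$, the
speed of the wall along $\hat n$ and the wavenumbers on its two sides are
\begin{equation}
V=\frac{\xi_0}{\tau_0}\,c(\hat n)\,\epsilon^{3/2},\qquad
q_{A,B}=q_c+\frac{\kappa_{A,B}(\hat n)}{\xi_0}\,\epsilon ,
\label{main}
\end{equation}
with $c$ and $\kappa_{A,B}$ given by Eqs.~(\ref{speed}) and~(\ref{kappa}).
For every $0<\sigma<\infty$ there is a finite set of angles such that, for
all $\theta$ outside it:
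\begin{enumerate}
\item[(i)] $c(-\hat n)=c(\hat n)$, and $c$ takes both signs and vanishes
in only finitely many directions;
\item[(ii)] $\kappa_A$ and $\kappa_B$ are unbounded above and below, and
each takes any given value only in isolated directions.
\end{enumerate}
We derive the formulas first, then prove (i) and (ii), and then turn to
coarsening and wavenumber selection.

\medskip\noindent\textit{Amplitude equations.}
The steady linear operator in Eq.~(\ref{bous}) is self-adjoint on
solenoidal fields for the product
$\int(\bar{\mathbf u}\cdot\mathbf u'+R\bar\Theta\Theta')$. Its nearly
neutral eigenvectors are
\[
e_{\mathbf k}=\bigl(i\mathbf k\,\partial_zW/k^2,\;W,\;\Theta\bigr)\,
e^{i\mathbf k\cdot\mathbf x}.
\]
The profiles $W(z)$ and $\Theta(z)$ are real, even about the midplane, and
depend on $\mathbf k$ only through $k=|\mathbf k|$. Set
$\delta=\epsilon^{1/2}$. We expand about modes near $\mathbf k_A$ and
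$\mathbf k_B$, with amplitudes proportional to $\delta A$ and $\delta B$
that depend on $X=\delta x/\xi_0$ and $T=\delta^2t/\tau_0$.

All harmonics $n_1\mathbf k_A+n_2\mathbf k_B$ other than the fundamentals
are slaved. If $n_1+n_2$ is odd, the harmonic lies outside the critical
circle. If $n_1+n_2$ is even, it has the opposite midplane symmetry and is
damped at every wavenumber~\cite{chandra}. The mean flow~\cite{sz} is
contained in the harmonic $n_1=n_2=0$, and it is local in this geometry.
Its tangential part solves a Poisson equation with no-slip conditions. Its
normal part has an $x$-independent flux, which is zero because no flow is
imposed.

Projection on $e_{\mathbf k}$ thus gives local equations. Translation
invariance allows independent phase shifts of $A$ and $B$. Rotation by
$\pi$ acts as $A(X)\to\bar A(-X)$, $B(X)\to\bar B(-X)$, so a term with $n$
derivatives has a coefficient $i^n$ times a real number. For solutions
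with $\partial_T=O(\delta^2)$ we therefore have
\begin{align}
\partial_TA&=A+a^2A''-(|A|^2+g|B|^2)A+i\delta F_A+\delta^2S_A+O(\delta^3),
\label{amp}\\
F_A&=l_3A'''+l_1A'+f_1|A|^2A'+f_2A^2\bar A'+f_3|B|^2A'
     +f_4A\bar BB'+f_5AB\bar B'. \nonumber
\end{align}
Primes now denote $\partial_X$. The expression $S_A$ contains linear terms
with $0$, $2$ or $4$ derivatives, cubic terms with $0$ or $2$, and quintic
terms with none. The equation for $B$ follows by exchanging
$A\leftrightarrow B$ and $a\leftrightarrow b$, and its coefficients carry
a tilde. All coefficients are real. At fixed $\theta$ they are polynomials
in the components of $\hat n$.

We need three facts about them. First, $g=g(\theta)>1$, which is the known
stability of rolls against oblique rolls at onset~\cite{slb,hi}. Second,
when $a=0$ the reflection $x\to-x$ fixes $\mathbf k_A$, so terms that
involve only $A$ and are odd in $\partial_X$ vanish. Hence
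\begin{equation}
l_1,\;l_3,\;f_1,\;f_2=O(a).
\label{small}
\end{equation}
Third, a modulation $A\propto e^{iKX}$ changes $g$ by $\delta Kf_3$ in the
equation for $A$, and by $\delta K(\tilde f_4-\tilde f_5)$ in that for $B$.
When $a=0$ this modulation rotates $\mathbf k_A$ along the critical circle
to first order, and both couplings must equal $g$ at the new angle. Thus
\begin{equation}
\tilde f_4-\tilde f_5=f_3\qquad\text{at }a=0 .
\label{recip}
\end{equation}
We define
\[
m=\tfrac12(f_4+f_5-f_3),\qquad h=\tfrac12(\tilde f_4-\tilde f_5-f_4-f_5),
\]
and $\tilde m,\tilde h$ by exchange. These, like $f_2$, vanish for a
relaxational equation. By Eq.~(\ref{recip}), $h=-m$ at $a=0$.

\medskip\noindent\textit{The flat wall.}
We seek functions of $X-\delta^2cT$ of the form
\[
A=(P+\delta^2P_2)e^{i\delta\phi},\qquad B=(Q+\delta^2Q_2)e^{i\delta\chi},
\]
and write $\rho=P^2$ and $r=Q^2$. Rolls with a wavenumber shift
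$O(\epsilon)$ that are at rest in the laboratory have a frequency
$O(\delta^3)$ in the moving frame. This does not enter at the orders
needed.

At order $\delta^0$,
\begin{equation}
a^2P''=(\rho+gr-1)P,\qquad b^2Q''=(r+g\rho-1)Q,
\label{prof}
\end{equation}
with $(P,Q)\to(1,0)$ as $X\to-\infty$ and $(P,Q)\to(0,1)$ as
$X\to+\infty$. In the variables $(1-P,Q)$ the associated
reaction-diffusion system is cooperative on the unit square. It has two
stable equilibria, and its other two are unstable along a positive
direction. Such a system has a monotone front, unique up to
translation~\cite{volpert}. The front is at rest, since the system is a
gradient flow with minima of equal depth. Thus $P'<0<Q'$, and the tails
are exponential.

The linearization $\mathcal L$ of Eq.~(\ref{prof}) is self-adjoint, and its
essential spectrum is negative. After the sign of the first component is
reversed, its null vector $(P',Q')$ is positive. By the Perron-Frobenius
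argument this vector spans the kernel. The implicit function theorem then
shows that the profile is analytic in $a^2$ and $b^2$.

At order $\delta$, Eq.~(\ref{amp}) is purely imaginary. Multiplied by $P$
it reads
\begin{equation}
J'=-\tfrac12\bigl[(f_1+f_2)\rho\rho'+f_3r\rho'+(f_4+f_5)\rho r'\bigr],\qquad
J=a^2\rho\phi'+l_3\bigl(PP''-\tfrac12P'^2\bigr)+\tfrac12l_1\rho .
\label{current}
\end{equation}
The correction $P\phi$ stays bounded as $X\to+\infty$ only if
$J(+\infty)=0$. Therefore
\begin{equation}
\Pi\equiv a^2\rho\phi'
=-l_3\bigl(PP''-\tfrac12P'^2\bigr)-\tfrac12l_1\rho-\tfrac14(f_1+f_2)\rho^2
 -\tfrac12f_3\rho r+m\int_X^\infty\rho r'\,dX .
\label{phase}
\end{equation}
This $\phi'$ is bounded, and $\chi'$ is found in the same way from
$\tilde J(-\infty)=0$. The wavenumber shifts are given by
$\kappa_A=a\phi'(-\infty)$ and $\kappa_B=b\chi'(+\infty)$, so
\begin{equation}
\kappa_A=\frac{4mI-2l_1-f_1-f_2}{4a},\qquad
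\kappa_B=\frac{4\tilde mI-2\tilde l_1-\tilde f_1-\tilde f_2}{4b},\qquad
I=\int\rho r'\,dX .
\label{kappa}
\end{equation}

At order $\delta^2$ the equation is real:
\begin{align}
-cP'={}&[\mathcal L(P_2,Q_2)]_1+S_A[P,Q]-a^2P\phi'^2
 -l_3(3P''\phi'+3P'\phi''+P\phi''') \nonumber\\
&-[\,l_1+(f_1-f_2)\rho+f_3r\,]P\phi'-(f_4-f_5)Pr\chi' .
\label{second}
\end{align}
This equation and its partner have a bounded solution $(P_2,Q_2)$ exactly
when their projection on $(P',Q')$ is satisfied. To simplify the
projection we use the identity
\begin{align*}
P'\bigl[a^2P\phi'^2&+l_3(3P''\phi'+3P'\phi''+P\phi''')+l_1P\phi'\bigr]\\
&=\phi'J'+\Bigl[-\tfrac12a^2\rho\phi'^2
 +l_3\bigl(PP'\phi''-PP''\phi'+2P'^2\phi'\bigr)\Bigr]' ,
\end{align*}
which is checked by differentiation. Substituting $J'$ from
Eq.~(\ref{current}) and adding the terms for $B$ gives
\begin{equation}
c\,\mathcal N=\tfrac12(\kappa_A^2-\kappa_B^2)
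+\int\rho\phi'\,(hr'-f_2\rho')
+\int r\chi'\,(\tilde h\rho'-\tilde f_2r')
-\int(P'S_A+Q'S_B),
\label{speed}
\end{equation}
where $\mathcal N=\int(P'^2+Q'^2)$ and all integrals are over $X$.

The directions with $a=0$ or $b=0$ divide the directions of $\hat n$,
taken modulo $\pi$, into two open intervals. On each of them $c$,
$\kappa_A$ and $\kappa_B$ are analytic. Rotation by $\pi$ shows that they
are even in $\hat n$. If $\mathsf M$ is the mirror that exchanges the two
sets of rolls, then
\begin{equation}
c(\mathsf M\hat n)=-c(\hat n),\qquad
\kappa_B(\mathsf M\hat n)=\kappa_A(\hat n).
\label{mirror}
\end{equation}
In particular a symmetric wall is at rest, in agreement with
Ref.~\cite{hi}.

\medskip\noindent\textit{Rolls nearly perpendicular to the wall.}
Equation~(\ref{speed}) involves many coefficients that have no closed
form, and they might cancel. To exclude this we let $a\to0$ at fixed
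$\theta$, so that $|b|\to\sin\theta$. The limit is taken in the functions
$c$ and $\kappa_A$, after $\epsilon\to0$. It serves only to show that these
analytic functions are not constant. Below, $C$ denotes positive constants
independent of $a$.

\smallskip\noindent\textit{Lemma 1.} As $a\to0$,
\[
M\equiv\max|P'|\le C|a|^{-1/3},\qquad
|\rho-(1-gr)_+|\le C|a|^{2/3}.
\]

\smallskip\noindent\textit{Proof.} Equation~(\ref{prof}) and $0<P,Q<1$
bound $Q''$. Hence $Q'$, $r'$ and $r''$ are also bounded, uniformly in
$a$.

Let $P'(X_0)=-M$. Then $P''=0$ and $P'''\ge0$ at $X_0$. By
Eq.~(\ref{prof}), $\rho+gr=1$ and $\rho'+gr'\ge0$ there, so
$P(X_0)\le C/M$. Since $\rho$ decreases, $\rho+gr-1\le C(X-X_0)$ for
$X>X_0$, and so $P''\le C(X-X_0)/(a^2M)$. It follows that $P'\le-M/2$ on
an interval of length $M|a|/C$ to the right of $X_0$. Positivity of $P$
requires $M^2|a|/C\le C/M$, which is the first bound.

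Suppose that $\rho-(1-gr)_+=\eta>0$ at some point. On an interval of
length $\eta/C$ to its left, $P\ge\eta^{1/2}$ and $\rho+gr-1\ge\eta/2$.
Across this interval $P'$ changes by at least $\eta^{5/2}/(Ca^2)$. The
change cannot exceed $M$, so $\eta\le C|a|^{2/3}$.

Suppose instead that $(1-gr)_+-\rho=\eta>0$. On an interval of length
$\eta/C$ to the right, $a^2P''+\eta P/2\le0$ with $P>0$. Sturm's
comparison theorem limits that length to $\pi|a|(2/\eta)^{1/2}$. Again
$\eta\le C|a|^{2/3}$. $\square$

\smallskip
We now multiply Eq.~(\ref{speed}) by $a^2$ and estimate its terms, using
$\int|P'|=\int Q'=1$.

The quantities $\kappa_B$ and $r\chi'$ are bounded, by the analogue of
Eq.~(\ref{phase}). They contribute $O(a^2)$.

In $\int(P'S_A+Q'S_B)$, the linear terms with derivatives integrate to
zero, and the terms of $S_{A,B}$ without derivatives give $O(1)$. In the
remaining terms, one integration by parts removes any factor $P''$. Each
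is then bounded by $C(1+\int|P'|^3)\le C(1+M^2)$. The contribution is
$O(|a|^{4/3})$.

For the $l_3$ term of $\Pi$, integration by parts gives
\[
\int\bigl(PP''-\tfrac12P'^2\bigr)r'=O(1+M),\qquad
\int\bigl(PP''-\tfrac12P'^2\bigr)\rho'=-3\int PP'^3=O(M^2).
\]
By Eq.~(\ref{small}), all terms containing $l_1$, $l_3$, $f_1$ or $f_2$
therefore contribute $O(|a|^{2/3})$.

Since $h=-m+O(a)$, what remains is
\[
a^2c\,\mathcal N=\tfrac12m^2I^2
-m\int_0^1\Bigl(m\int_r^1\rho\,d\hat r-\tfrac12f_3\,\rho r\Bigr)dr
+O(|a|^{2/3}),
\]
where $\rho$ is regarded as a function of $r$. Lemma~1 allows us to
replace $\rho$ by $(1-gr)_+$. Then $I=1/(2g)$, and both
$\int_0^1\!\int_r^1\rho\,d\hat r\,dr$ and $\int_0^1\rho r\,dr$ equal
$1/(6g^2)$. We obtain
\begin{equation}
a^2c\,\mathcal N\to-\frac{m(m-2f_3)}{24g^2},\qquad
a\kappa_A\to\frac{m}{2g},
\label{limit}
\end{equation}
with $m$ and $f_3$ evaluated at $a=0$. None of the coefficients in
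$S_{A,B}$ survives.

As a check, consider the model
$\partial_t\psi=\epsilon\psi-(1+\nabla^2)^2\psi+3|\nabla\psi|^2\nabla^2\psi$,
for which $\xi_0=2$ and $g=2$. The coefficient of $AB\bar B$ is
\[
6\bigl[(\mathbf k_1\cdot\mathbf k_2)k_3^2+(\mathbf k_1\cdot\mathbf k_3)k_2^2
+(\mathbf k_2\cdot\mathbf k_3)k_1^2\bigr],
\]
and that of $A^2\bar A$ is given by half of this expression. For $a=1$ and
$b\to0$ one finds $l_1=f_2=0$, $f_1=f_3=2$, $f_4=f_5=-1$ and $I\to1/4$.
Equation~(\ref{kappa}) gives $q_A=1-\epsilon/2$. This is the value of
Tesauro and Cross~\cite{tc}, confirmed numerically in Ref.~\cite{hv}. For
$a\to0$ the same model has $f_3=0$ and $m=\sin2\theta$, so
$a^2c\,\mathcal N\to-\sin^2(2\theta)/96$.

\medskip\noindent\textit{The limits are nonzero for the fluid equations.}
We show this by continuing the coefficients to complex $\theta$. The
vertical vorticity produces a pole there that nothing else can cancel.

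\smallskip\noindent\textit{Lemma 2.} For Eq.~(\ref{bous}) with
$0<\sigma<\infty$, the function $m(m-2f_3)$ at $a=0$ has finitely many
zeros in $0<\theta<\pi$.

\smallskip\noindent\textit{Proof.} Write $q=q_c$, and take
$\mathbf k_A=q\hat y$ and $\mathbf k_B=q(\sin\theta,\cos\theta)$. Consider
the cubic coupling of the three modes
\[
\mathbf k_1=\mathbf k_A+K_1\hat x,\qquad
\mathbf k_2=\mathbf k_B+K_2\hat x,\qquad
\mathbf k_3=-\mathbf k_B+K_3\hat x .
\]
Up to a common nonzero constant, $f_3,f_4,f_5$ are its derivatives with
respect to $K_1,K_2,K_3$ at zero.

The coupling is a sum of three parts, according to which pair of modes
generates the second-order field. The pair $(2,3)$ contributes
trigonometric polynomials in $\theta$. The other pairs generate fields
with squared wavenumbers $K_\pm^2=2q^2(1\pm\cos\theta)$. Each such field
has a poloidal part, with $w$ and $\Theta$ odd about the midplane, and a
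toroidal part with vertical vorticity $\zeta$. Both solve boundary value
problems in $z$ whose operators are polynomial in $K_\pm^2$. Hence
$f_3,f_4,f_5$ extend to meromorphic functions of $\theta$.

Let $j$ be a large odd integer, and choose a complex $\theta_j$ with
$K_+^2=-j^2\pi^2$. Then $\sin\theta_j\ne0$. Also $K_-^2=4q^2+j^2\pi^2$ is
positive, so the $K_-$ part is regular at $\theta_j$.

The poloidal $K_+$ part is regular there too. Its homogeneous problem is
\[
(\partial_z^2+j^2\pi^2)^3w=R_cj^2\pi^2w,\qquad
w=\partial_zw=(\partial_z^2+j^2\pi^2)^2w=0\ \text{ at }z=0,1 .
\]
The odd solutions are combinations of $\sin\lambda_s(z-\frac12)$,
$s=0,1,2$, where
\[
\lambda_s^2=j^2\pi^2-\tau\omega^s,\qquad
\tau=(R_cj^2\pi^2)^{1/3},\qquad \omega=e^{2\pi i/3}.
\]
As $j\to\infty$ we have $\tau/j\to0$. Thus $\sin(\lambda_s/2)\sim\pm1$ and
$\lambda_s\cos(\lambda_s/2)\sim\pm\tau\omega^s/4$, with a sign independent
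of $s$. After rescaling its rows, the determinant of the boundary
conditions tends to $\det(1,\omega^s,\omega^{2s})\neq0$. There is no
nontrivial solution for large $j$.

It remains to compute the toroidal $K_+$ part. The mode $e_{\mathbf k}$
has vorticity $i\Omega\,\hat z\times\mathbf k$, where
$\Omega=k^{-2}\partial_z^2W-W$. With $\mathbf K=\mathbf k_1+\mathbf k_2$,
the vertical vorticity equation gives
\begin{equation}
(\partial_z^2-K^2)\zeta
=\sigma^{-1}(\mathbf k_1\times\mathbf k_2)(\Omega_1W_2-\Omega_2W_1),
\qquad \zeta(0)=\zeta(1)=0 .
\label{zeta}
\end{equation}
The source vanishes when $k_1=k_2$. To first order, $k_1=q$ and
$k_2=q+K_2\sin\theta$, so
\[
\Omega_1W_2-\Omega_2W_1=-K_2\sin\theta\;\Phi,\qquad
\Phi=W\partial_k\Omega-\Omega\,\partial_kW .
\]
This part therefore contributes to $f_4$, but not to $f_3$ or $f_5$.

The toroidal velocity is $-i\zeta\,\hat z\times\mathbf K/K^2$. We insert it
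together with $e_{\mathbf k_3}$ into the advection terms of
Eq.~(\ref{bous}), in both orders, and project on $e_{\mathbf k_A}$. Using
$2\mathbf K\cdot\mathbf k_3=-K^2$ and integrating once by parts, we get
$K^{-2}(\mathbf K\times\mathbf k_3)\int_0^1\zeta\Psi\,dz$, where
\[
\Psi=R_c\Theta^2+\sigma^{-1}\Bigl[W^2+\frac{q^2-K^2}{q^4}(\partial_zW)^2
+\frac{\partial_z(W\partial_zW)}{q^2}\Bigr].
\]
The contribution to $f_4$ is thus a nonzero constant times
\begin{equation}
\frac{\sin^3\theta}{\sigma K_+^2}\int_0^1\Psi\,(K_+^2-\partial_z^2)^{-1}\Phi\,dz .
\label{tor}
\end{equation}
It has a pole at $\theta_j$ if $\Phi_j\Psi_j\neq0$. Here the subscript
denotes the integral against $\sin j\pi z$, and $\Psi$ is evaluated at
$K^2=-j^2\pi^2$.

Let $\beta=\partial_z^2W(0)$. This is proportional to the shear stress of
the critical rolls on the plate, and is nonzero for the explicit
eigenfunction~\cite{chandra}. A smooth function $f$ that is even about the
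midplane and vanishes at the plates has, for odd $j$,
\[
f_j=-2\,\partial_z^2f(0)/(j\pi)^3+O(j^{-5}).
\]
Near $z=0$ we have $\Phi\sim-\beta^2z^2/q^3$, because the terms in
$\partial_k\beta$ cancel, and $(\partial_zW)^2\sim\beta^2z^2$. Every term
of $\Psi$ vanishes at the plates, and the one proportional to $K^2$
dominates for large $j$. Therefore
\[
\Phi_j\sim\frac{4\beta^2}{q^3(j\pi)^3},\qquad
\Psi_j\sim-\frac{4\beta^2}{\sigma q^4j\pi}.
\]
Both are nonzero for large $j$.

So $f_4$ has a pole at $\theta_j$, while $f_3$ and $f_5$ are regular.
Both $m$ and $m-2f_3$ then have a pole, and neither vanishes identically.
Being meromorphic, they have finitely many zeros on $[0,\pi]$. $\square$

\smallskip
Statements (i) and (ii) now follow. Fix $\theta$ outside the finite set of
Lemma~2. Since $\mathcal N\le C+M$, Lemma~1 and Eq.~(\ref{limit}) give
$|c|\ge|a|^{-5/3}/C$ for small $a$. By Eq.~(\ref{mirror}), $c$ diverges
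with the opposite sign as $b\to0$. Thus $c$ is analytic on each interval
and diverges at both ends with opposite signs. It takes both signs and has
finitely many zeros, which is (i).

Likewise $\kappa_A\sim m/(2ga)$ diverges with opposite signs on the two
sides of $a=0$. Each interval has such an end, so $\kappa_A$ is a
nonconstant analytic function on each. Together with Eq.~(\ref{mirror}),
this is (ii).

\medskip\noindent\textit{Ordering time and growth law.}
Consider a curved wall with radius of curvature
$L\gtrsim\epsilon^{-3/2}$. We assume that the rolls on either side remain
nearly straight and that no new defects are nucleated. In the units of
Eq.~(\ref{amp}) the curvature is $O(\delta^2)$, so it adds a term to
Eq.~(\ref{second}) and leaves Eq.~(\ref{phase}) unchanged. Small shifts of
the tangential wavenumbers are absorbed in $\mathbf k_{A,B}$. Phase
diffusion in the grains, and the large-scale flow of size $\epsilon/L$
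driven by the wall, produce frequencies $O(\delta^3)$ that again do not
enter. Wherever $ab\ne0$, the solvability condition gives the normal
velocity
\begin{equation}
V_n=V(\hat n)-D(\hat n)\,\mathcal K ,
\label{law}
\end{equation}
where the curvature $\mathcal K$ is positive for a convex grain of $A$.

The coefficient $D$ is of order $\xi_0^2/\tau_0$ and comes from the
leading-order real equations, with $a\partial_X$ and $b\partial_X$ replaced
by derivatives along $\mathbf k_A$ and $\mathbf k_B$. Those equations obey
a comparison principle. A convex front therefore cannot overtake the
stationary flat front tangent to it, and $D\ge0$. The two terms of
Eq.~(\ref{law}) balance at
\[
L_\times\sim\xi_0\,\epsilon^{-3/2},\qquad t_\times\sim\tau_0\,\epsilon^{-3}.
\]

Now let the $A$ rolls occupy any region inside a disk of diameter $L$,
with $B$ rolls everywhere else. The region may have many components and
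may be arbitrarily disordered. By (i) there is a direction $\hat n$ with
$V(\hat n)=V(-\hat n)<0$. At a point of the region where
$\mathbf x\cdot\hat n$ is largest, the outward normal is $\hat n$ and
$\mathcal K\ge0$. By Eq.~(\ref{law}) this maximum decreases at a rate of
at least $|V(\hat n)|$. The same holds for $-\hat n$, and neither bound is
affected by the merging or splitting of grains. The $A$ rolls are
therefore gone after a time
\begin{equation}
t_L\le\frac{\tau_0}{2\xi_0|c(\hat n)|}\,\frac{L}{\epsilon^{3/2}} .
\label{life}
\end{equation}
By Eq.~(\ref{mirror}) the same bound holds for $B$ rolls embedded in $A$.
Neither orientation is favored, yet each removes islands of the other, as
in Toom's rule~\cite{toom}.

Curvature alone would need a time proportional to $L^2$ to remove a disk,
which is the relation behind $t^{1/2}$ growth. Fronts travel at finite
speed at fixed $\epsilon$, so a disk also needs a time at least
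proportional to $L$. The dynamic exponent defined by $t_L\sim L^z$ is
therefore $z=1$.

For a random pattern with many orientations, we obtain a conditional
statement. Suppose that coarsening is self-similar with wall spacing
$L(t)\to\infty$, so that curvatures are $O(1/L)$ and wall speeds are
$O(L/t)$. Suppose also that a finite fraction of the wall length stays
away from the zeros of $c$. Then Eq.~(\ref{law}) keeps $L/t$ bounded
below, and the finite front speed keeps it bounded above. Hence
\begin{equation}
\xi_o\sim t,\qquad \rho_d\sim t^{-1}\qquad(t\gg t_\times).
\label{growth}
\end{equation}
Under the scaling hypothesis, a smaller exponent such as $1/2$ can persist
only if essentially all walls lock into the special directions where
$c=0$.

\medskip\noindent\textit{Wavenumber selection.}
Equation~(\ref{kappa}) fixes the wavenumber next to the wall. Ahead of a
moving wall, phase diffusion joins this value to that of the existing
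rolls over a distance of order $L_\times$. Behind the wall the diffusive
mode grows with distance and must be absent, so the selected value is
imprinted on the new rolls.

By (ii), the imprinted wavenumber varies with $\hat n$ at order
$\epsilon$. Whatever the value of $q_d$, a wall selects it to this order
in isolated directions at most. A curved wall thus lays down a range of
wavenumbers whose width does not shrink as the grains grow. Under
Eq.~(\ref{growth}), phase diffusion smooths these variations only over a
distance $t^{1/2}\ll L$. Unless dislocations inside the grains reset the
wavenumber, the structure factor keeps a width of order $\epsilon$ and
$\xi_T$ saturates. This suggests an origin for the very slow growth of
$\xi_T$ found in Ref.~\cite{paul}.

\section{Conclusion}

We have derived the speed of a grain boundary in Rayleigh-B\'enard
convection near onset, and the wavenumbers it selects, for general
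orientations. We have proved that these coefficients are nontrivial for
no-slip plates at every finite Prandtl number. Boundaries move without
curvature or any imposed wavenumber mismatch. Beyond a length of order
$\epsilon^{-3/2}$ this motion dominates, and embedded grains disappear in
a time linear in their size. Grain boundaries also select a continuum of
wavenumbers, so any convergence to $q_d$ must be maintained against them
by other defects.

The growth law for a random many-orientation pattern,
Eq.~(\ref{growth}), and the saturation of $\xi_T$ remain conditional on the
stated hypotheses. We have not analyzed triple junctions or the stability
of the walls. Nor have we evaluated $c$ at $\sigma=1.4$, so we cannot say
where the crossover lies relative to the simulations of Ref.~\cite{paul}.
A direct test would be to prepare one flat asymmetric boundary and measure
its drift, or to measure the lifetime of an embedded grain as a function
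of its diameter.

\end{document}
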